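# Rearrangements of the trigonometric system and the construction of Schauder bases with non-Muckenhoupt weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** In its natural order, the trigonometric system is a Schauder basis of $L^p(\mathbb T,w)$ exactly when $w\in A_p$. We show that the Muckenhoupt condition is no longer necessary if the order may be changed. One explicit rearrangement is a basis of $L^p(w)$ for all $1<p<\infty$, with a weight $w$ that is not doubling on any arc. For $p=2$ there is also a continuous counterexample with a single zero. On the other hand, if any rearrangement is a basis of $L^2(w)$, then the decreasing rearrangement of $w$ satisfies $A_2$. This determines the possible distribution functions of such weights.

## 1. Introduction

M. Riesz's theorem on conjugate functions is equivalent to the statement that the trigonometric system is a Schauder basis of $L^p$, $1<p<\infty$. Its weighted forms have a long history. K.I. Babenko [1] used power weights to obtain a normalized conditional basis of a Hilbert space. H. Helson and G. Szegő [8] described all admissible weights for $p=2$, and R. Hunt, B. Muckenhoupt and R. Wheeden [9] did so for every $p$.

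We write $\mathbb T=\mathbb R/\mathbb Z$ and $e_n(t)=e^{2\pi int}$. A *weight* is an integrable function that is positive almost everywhere. It belongs to $A_p$ if
$$\sup_J\Big(\frac1{|J|}\int_Jw\Big)\Big(\frac1{|J|}\int_Jw^{-1/(p-1)}\Big)^{p-1}<\infty,$$
where $J$ runs over all arcs.

**Theorem 1** ([9], see also [12]). *Let $1<p<\infty$. The sequence $e_0,e_{-1},e_1,e_{-2},e_2,\dots$ is a Schauder basis of $L^p(w)$ if and only if $w\in A_p$.*

This theorem underlies the criterion of M. Nielsen and H. Šikić for Schauder bases of integer translates [13]. Its two-variable version underlies the criterion of C. Heil and A.M. Powell for Gabor bases [7]. All these results concern prescribed orderings. Since the order is part of the definition of a conditional basis, they leave the following problem.

> Suppose that *some* rearrangement of $\{e_n\}_{n\in\mathbb Z}$ is a Schauder basis of $L^p(w)$. Must $w$ belong to $A_p$?

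To our knowledge this has not been decided for any $p$, including $p=2$. Recently D. Freeman, L. Liehr and M.A. Taylor [5] constructed bases of translates in $L^2(\mathbb R)$ from weighted exponentials, in the line of work of N. Lev and A. Tselishchev [11]. A.V. Semenov [15] found a conditional basis of exponentials in unweighted $L^2$. These constructions use non-integer frequencies, whereas here the frequency set is $\mathbb Z$ and only its order is free.

Our main result is a negative answer for all $p$ at once (Theorem 14). We give an explicit enumeration of $\mathbb Z$ and a bounded weight $w$ such that the rearranged system is a basis of every $L^p(w)$, $1<p<\infty$. This weight is not doubling on any arc. In fact, every nonnegative integrable function is a limit of its normalized blow-ups near every point. For $p=2$ we also construct a continuous counterexample that is smooth and positive except at one point (Theorem 8). In both examples the basis constant in $L^2(w)$ can be arbitrarily close to $1$.

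We then determine which part of the $A_2$ condition concerning the distribution of $w$ survives. If some rearrangement is a basis of $L^2(w)$, then the decreasing rearrangement of $w$ satisfies $A_2$, and no further restriction on the distribution is possible (Theorem 11). In particular, $w$ and $1/w$ belong to $L^{1+\delta}$ for some $\delta>0$. The proof rests on an inequality for the Gram matrix of an arbitrary normalized basis (Proposition 10). It may be viewed as a quantitative relative of A.M. Olevskii's theorem on operators generating conditional bases [14].

The counterexamples come from enumerations whose initial segments are almost invariant under certain large shifts $N$. The partial sum operators then almost commute with a rapidly oscillating function $\varphi(Nt)$, once it is multiplied by a cutoff of small $H^{1/2}$ norm. Building a weight inductively from rapidly oscillating pieces is a familiar device, used for instance in [11]. We also use the transference method of Calderón and Coifman–Weiss [3], and a selection procedure modelled on Cuculescu's projections [4].

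## 2. Auxiliary constructions and preliminary results

For $S\subset\mathbb Z$, let $P_S$ be the Fourier multiplier with symbol $1_S$. Given an enumeration $\sigma=(n_k)_{k\ge1}$ of $\mathbb Z$, put $S_k=\{n_1,\dots,n_k\}$, $P_k=P_{S_k}$ and
$$K_p(\sigma,w)=\sup_k\,\sup_{f\neq0}\frac{\|P_kf\|_{L^p(w)}}{\|f\|_{L^p(w)}},$$
where $f$ runs over trigonometric polynomials. These are dense in $L^p(w)$. By Banach's criterion, $(e_{n_k})$ is a Schauder basis of $L^p(w)$ if and only if $K_p(\sigma,w)<\infty$, and this number is the basis constant.

Functions are identified with multiplication operators. The symbol $\|\cdot\|_p$ denotes the norm of a function in, or of an operator on, unweighted $L^p(\mathbb T)$.

### 2.1. Sparse sets and commutators

**Definition 2.** A set $E\subset\mathbb Z$ is *$(R,L)$-sparse* if any $L$ consecutive integers include at most $R$ elements of $E$. For $S\subset\mathbb Z$ and $s\in\mathbb Z$ we put
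$$\partial_sS=\{n:1_S(n)\ne1_S(n+s)\}.$$

For $\psi\in C^\infty(\mathbb T)$ let
$$\|\psi\|_*^2=\sum_n(1+|n|)|\widehat\psi(n)|^2,\qquad \omega_L(\psi)=\sum_{|n|\ge L/2}|\widehat\psi(n)|.$$

**Proposition 3.** *If $\partial_1S$ and $\partial_sS$ are $(R,L)$-sparse and $R\ge1$, then*
$$\|[P_S,e_s\psi]\|_2\le2R\|\psi\|_*+2\omega_L(\psi).$$

*Proof.* Let $d$ be the largest integer below $L/2$, so that $2d+1\le L$. Let $g$ be the Fourier sum of $\psi$ of degree $d$. Replacing $\psi$ by $g$ changes the commutator by at most $2\omega_L(\psi)$ in norm. Moreover,
$$[P_S,e_sg]=e_s(P_{S-s}-P_S)g+e_s[P_S,g].$$

The symbol of $P_{S-s}-P_S$ has modulus $1_{\partial_sS}$. By the Cauchy–Schwarz inequality,
$$\sum_{n\in\partial_sS}|\widehat{gf}(n)|^2\le\|g\|_2^2\sum_{n\in\partial_sS}\ \sum_{|m-n|\le d}|\widehat f(m)|^2\le R\|\psi\|_*^2\|f\|_2^2.$$
So the first term has norm at most $\sqrt R\,\|\psi\|_*$.

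The matrix entries of $[P_S,g]$ are $(1_S(n)-1_S(m))\widehat g(n-m)$. Their moduli are bounded by the entries of $\sum_{l\in\partial_1S}B_l$, where
$$B_l(n,m)=|\widehat g(n-m)|\,1_{\{\min(n,m)\le l<\max(n,m)\}}.$$
The squared Hilbert–Schmidt norm of $B_l$ is $\sum_n|n||\widehat g(n)|^2\le\|\psi\|_*^2$. The matrix $B_l$ is supported on $I_l\times I_l$, where $I_l=(l-d,l+d]$. Each integer lies in at most $R$ of the intervals $I_l$, $l\in\partial_1S$. Therefore
$$|\langle[P_S,g]f_1,f_2\rangle|\le\|\psi\|_*\sum_{l\in\partial_1S}\|1_{I_l}\widehat f_1\|_{\ell^2}\|1_{I_l}\widehat f_2\|_{\ell^2}\le R\|\psi\|_*\|f_1\|_2\|f_2\|_2.\qquad\square$$

The next statement is the classical fact that a point has zero logarithmic capacity.

**Proposition 4.** *For $0<\delta\le1/2$ there is a smooth $\psi:\mathbb T\to[0,1]$ that equals $1$ near $0$, is supported in $(-\delta,\delta)$, and satisfies $\|\psi\|_*<\delta$.*

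*Proof.* Take a smooth $\eta:\mathbb R\to[0,1]$ supported in $(-1,1)$ and equal to $1$ near $0$. For $0<r<\delta$, regard $\eta_r(t)=\eta(t/r)$ as a function on $\mathbb T$. Its Fourier coefficients are $r\widehat\eta(rn)$. As $r\to0$, they tend to zero while $\|\eta_r\|_*$ stays bounded. Thus $\eta_r\to0$ weakly in the Hilbert space defined by $\|\cdot\|_*$. By Mazur's lemma, a finite convex combination of these functions has norm less than $\delta$. $\square$

### 2.2. Universal weights

**Definition 5.** A weight $w$ is *universal at* $\tau\in\mathbb T$ if, for every nonnegative $v\in L^1(0,1)$ and every $\delta>0$, there are an arc $[x,x+\ell]\subset(\tau-\delta,\tau+\delta)$ and $c>0$ such that
$$\int_0^1|c\,w(x+\ell y)-v(y)|\,dy<\delta.$$

Take $v=1_{(0,1/2)}$. Then, arbitrarily near $\tau$, there are arcs whose two halves have an arbitrarily large ratio of $w$-measures. The mean oscillation of $\log w$ on these arcs is also unbounded. Hence, on every neighbourhood of $\tau$, the weight is not doubling, belongs to no class $A_p$, and has $\log w\notin BMO$.

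Let $\Phi$ be the set of real $\varphi\in C^\infty(\mathbb T)$ with $\varphi\le-1$.

**Definition 6.** Fix an enumeration $\sigma$. For $\varphi\in\Phi$, $\tau\in\mathbb T$ and $\delta>0$, a *$(\varphi,\tau,\delta)$-block* is a function $u\in C^\infty(\mathbb T)$ such that:

1. $-\|\varphi\|_\infty\le u\le0$ and $|\operatorname{supp}u|\le\delta$;
2. there is an arc $[x,x+\ell]\subset(\tau-\delta,\tau+\delta)$ with $u(x+\ell y)=\varphi(y)$ for $0\le y\le1$;
3. $\|[P_k,u]\|_2\le\delta$ for all $k$.

**Proposition 7.** *Let $\emptyset\neq F\subset\mathbb T$ and $\varepsilon>0$. Suppose that a $(\varphi,\tau,\delta)$-block is given for every $\varphi\in\Phi$, $\tau\in F$ and $\delta>0$. Then one can select among them $(\varphi_\nu,\tau_\nu,\delta_\nu)$-blocks $u_\nu$, with $\delta_\nu\to0$, such that $w=\exp\sum_\nu u_\nu$ has the following properties.*

1. *$0<w\le1$ almost everywhere, and $1/w\in L^q$ for all $q<\infty$.*
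2. *$w$ is universal at each point of $F$.*
3. *$K_2(\sigma,w)\le1+\varepsilon$.*

*If $K_p(\sigma,1)<\infty$ for all $1<p<\infty$, one can also ensure that $K_p(\sigma,w)<\infty$ for all $1<p<\infty$.*

*Proof.* Choose a countable $\Phi_0\subset\Phi$ such that the functions $ce^\varphi$, with $c>0$ and $\varphi\in\Phi_0$, are dense in the positive cone of $L^1(0,1)$. Let $F_0$ be a countable dense subset of $F$. Let $(\varphi_\nu,\tau_\nu)$ run through $\Phi_0\times F_0$, taking each value infinitely often. Put
$$\Lambda_\nu=\sum_{\mu\le\nu}\|\varphi_\mu\|_\infty,\qquad b_\nu=\sum_{\mu\le\nu}u_\mu,\qquad w_\nu=e^{b_\nu},$$
with $b_0=0$. Denote the arc belonging to $u_\nu$ by $[x_\nu,x_\nu+\ell_\nu]$.

Inductively choose $\delta_\nu$ so small that $b_{\nu-1}$ oscillates by at most $1/\nu$ on $(\tau_\nu-\delta_\nu,\tau_\nu+\delta_\nu)$ and
$$\delta_\nu\le2^{-\nu}e^{-\nu\Lambda_\nu}\min\{\varepsilon,1,\ell_1,\dots,\ell_{\nu-1}\}.\tag{1}$$
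Under the additional hypothesis we also require
$$\|[P_k,u_\nu]\|_p\le2^{-\nu}e^{-\Lambda_\nu}\qquad(k\ge1,\ \ 1+1/\nu\le p\le1+\nu).\tag{2}$$
This holds for small $\delta_\nu$ by the Riesz–Thorin theorem. Indeed, the commutator has norm at most $\delta_\nu$ on $L^2$. It has norm at most $2K_r(\sigma,1)\|\varphi_\nu\|_\infty$ on $L^r$, where $r$ is $\nu+2$ or its conjugate exponent.

*1.* By (1) and the Borel–Cantelli lemma, almost every point lies in only finitely many supports. If $\nu$ is the last such index, then $w\ge e^{-\Lambda_\nu}$ at that point. Hence
$$\int w^{-q}\le1+\sum_\nu e^{q\Lambda_\nu}\delta_\nu<\infty.$$

*2.* Put $c_\nu=1/w_{\nu-1}(x_\nu)\le e^{\Lambda_\nu}$. Then $\log\big(c_\nu w_\nu(x_\nu+\ell_\nu y)\big)$ differs from $\varphi_\nu(y)$ by at most $1/\nu$. Also $0\le w\le w_\nu\le1$, and $w=w_\nu$ outside a set of measure at most $\sum_{\mu>\nu}\delta_\mu$. By (1),
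$$\int_0^1c_\nu|w-w_\nu|(x_\nu+\ell_\nu y)\,dy\le e^{\Lambda_\nu}\ell_\nu^{-1}\sum_{\mu>\nu}\delta_\mu\le2^{-\nu}.$$
Universality follows from the choice of $(\varphi_\nu,\tau_\nu)$.

*3.* The norm of $P_k$ on $L^p(w_\nu)$ is the norm of $T_\nu=e^{b_\nu/p}P_ke^{-b_\nu/p}$ on $L^p$. We have
$$T_\nu-T_{\nu-1}=\int_0^{1/p}e^{b_{\nu-1}/p+su_\nu}\,[u_\nu,P_k]\,e^{-b_{\nu-1}/p-su_\nu}\,ds,$$
and therefore
$$\|T_\nu-T_{\nu-1}\|_p\le e^{\Lambda_\nu}\|[P_k,u_\nu]\|_p.$$
For $p=2$, inequality (1) gives $K_2(\sigma,w_\nu)\le1+\varepsilon$. For general $p$, choose $\nu_0$ with $1+1/\nu_0\le p\le1+\nu_0$. Then (2) gives
$$K_p(\sigma,w_\nu)\le e^{\Lambda_{\nu_0}}K_p(\sigma,1)+1\qquad(\nu\ge\nu_0).$$
For a fixed trigonometric polynomial and fixed $k$, these inequalities pass to the limit $w_\nu\downarrow w$ by dominated convergence. $\square$

## 3. Rearranged trigonometric bases in weighted Hilbert spaces

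### 3.1. A continuous weight with one zero

**Theorem 8.** *There is an enumeration $\sigma$ of $\mathbb Z$ with the following property. For every $\varepsilon>0$ there is a continuous weight $w$ such that:*

1. *$w(0)=0$, and $w$ is positive and $C^\infty$ on $\mathbb T\setminus\{0\}$;*
2. *$1/w\in L^q$ for all $q<\infty$, and $w$ is universal at $0$;*
3. *$(e_{n_k})$ is a Schauder basis of $L^2(w)$ with basis constant at most $1+\varepsilon$.*

*In particular, $w\notin A_2$.*

*Proof.* Put $N_0=1$. Given $N_{j-1}$, take $\psi_j$ from Proposition 4 with $\delta=1/(2jN_{j-1})$. Then choose a multiple $N_j$ of $8N_{j-1}$ so large that
$$\psi_j=1\ \text{ on }[0,1/N_j],\qquad\omega_{N_j/2}(\psi_j)\le1/j.$$
Define the Takagi-type function
$$h(x)=\sum_{i\ge1}\kappa_i\operatorname{dist}(x,N_i\mathbb Z),\qquad\kappa_i=2^i/N_{i-1}.$$
Since $\kappa_{i+1}\le\kappa_i/4$, the series converges and $\sum_{i>j}\kappa_i\le\kappa_j/3$. Each summand is even and subadditive, and the summands with $i\le j$ vanish on $N_j\mathbb Z$. Consequently,
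$$|h(x+s)-h(x)|\le h(s),\qquad h(1)\le3,\qquad h(mN_j)\le3|m|2^j.\tag{3}$$
If $N_{j-1}/2\le|n|\le N_j/2$, then $h(n)\ge2^{j-1}$. Thus $h(n)\to\infty$ as $|n|\to\infty$. Let $\sigma$ list the integers in order of nondecreasing $h$, with ties broken arbitrarily.

We claim that, for $r\in\mathbb R$, $D\ge1$ and $j\ge1$, the set
$$E=\{n:|h(n)-r|\le3D2^j\}$$
is $(20DN_{j-1},N_j/2)$-sparse. Any $N_j/2$ consecutive integers split into at most two intervals on which $\operatorname{dist}(\cdot,N_j\mathbb Z)$ is affine with slope $\pm1$. Let $n\ne n'$ lie in one of these intervals and be congruent modulo $N_{j-1}$. The summands with $i<j$ agree at $n$ and $n'$, so
$$|h(n)-h(n')|\ge\tfrac23\kappa_j|n-n'|\ge\tfrac23\,2^j.$$
Each residue class therefore contributes at most $9D+1$ points of $E$ to each interval. This proves the claim.

Fix $k$ and $m\in\mathbb Z$, and take $r=h(n_k)$ and $D=1+|m|$. We have $h\le r$ on $S_k$ and $h\ge r$ on its complement. By (3), both $\partial_1S_k$ and $\partial_{mN_j}S_k$ lie in $E$. Proposition 3 gives
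$$\|[P_k,e_{mN_j}\psi_j]\|_2\le\frac{22(1+|m|)}j.$$
For $\varphi\in\Phi$ and $u(t)=\psi_j(t)\varphi(N_jt)$, it follows that
$$\sup_k\|[P_k,u]\|_2\le\frac{22}j\sum_m(1+|m|)|\widehat\varphi(m)|.$$
Given $\delta>0$, this $u$ is a $(\varphi,0,\delta)$-block for all large $j$, with the arc $[0,1/N_j]$. In addition, it is supported in $(-\delta,\delta)$ and satisfies $u\le-1$ near $0$.

Apply Proposition 7 to these blocks with $F=\{0\}$. The series $\sum u_\nu$ is locally finite away from $0$, so $w$ is smooth and positive there. For each $\nu$ we have $w\le e^{-\nu}$ in some neighbourhood of $0$. Hence $w$ is continuous and $w(0)=0$. $\square$

It follows that the criteria of [13] and [7] do not extend to arbitrary enumerations.

**Corollary 9.**

1. *There is $g\in L^2(\mathbb R)$ whose integer translates, in some order, form a Schauder basis of their closed span, although $\sum_n|\widehat g(\xi+n)|^2$ is not doubling.*
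2. *There is $g\in L^2(\mathbb R)$ such that $\{e^{2\pi inx}g(x-m)\}_{m,n\in\mathbb Z}$, in some order, is a Schauder basis of $L^2(\mathbb R)$, although the squared modulus of its Zak transform is not doubling.*

*Proof.* Let $w$ and $\sigma$ be as in Theorem 8.

*1.* Take $\widehat g=\sqrt w\,1_{[-1/2,1/2]}$. Its periodization is $w$. The map $e_n\mapsto g(\cdot+n)$ extends to an isometry of $L^2(w)$ onto the closed span of the translates.

*2.* Take $g=\sqrt w\,1_{[0,1)}$. Its Zak transform satisfies $|Zg(x,\xi)|^2=w(x)$. For fixed $m$, the order $\sigma$ gives a basis of $L^2(m,m+1)$. Interlace these mutually orthogonal bases, preserving the order within each. The resulting partial sum operators are orthogonal sums of uniformly bounded operators. $\square$

### 3.2. The distribution of the weight

We now show that the freedom in the choice of order is limited. The first step is finite-dimensional. The matrix inequalities used below can be found in [2].

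**Proposition 10.** *Let $x_1,\dots,x_N$ be linearly independent unit vectors in a Hilbert space, with basis constant at most $K$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of their Gram matrix. Then, for every $a\ge1$,*
$$\sum_j(\lambda_j-a)_+\le18K^2a\cdot\#\{j:\lambda_j\ge a/(3K^2)\}.\tag{4}$$

*Proof.* Let $T$ map the coordinate vectors $\xi_k$ of $\mathbb C^N$ to $x_k$. We regard $T$ as an isomorphism onto the span of the $x_k$, and put $W=T^*T$. Let $Q_k$ be the orthogonal projection onto $\mathbb C^k=\operatorname{span}(\xi_1,\dots,\xi_k)$. By hypothesis, $\|TQ_kT^{-1}\|\le K$.

We construct subspaces $V_k\subset\mathbb C^k$ on which $\|Tz\|^2\le a\|z\|^2$, starting from $V_0=\{0\}$. Given $V_{k-1}$, put $V'=V_{k-1}\oplus\mathbb C\xi_k$. For $z\in V_{k-1}$ and $c\in\mathbb C$,
$$\|T(z+c\xi_k)\|\le\sqrt a\,\|z\|+|c|\le\sqrt{a+1}\,\|z+c\xi_k\|.$$
So the compression of $W$ to $V'$ has norm at most $2a$. By the min-max principle, it has at most one eigenvalue greater than $a$. If there is none, set $V_k=V'$. Otherwise select a corresponding unit eigenvector, and let $V_k$ be its orthogonal complement in $V'$.

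We obtain orthonormal vectors $z_1,\dots,z_m$, selected at times $k_1<\dots<k_m$. They satisfy $\mu_i:=\|Tz_i\|^2\in(a,2a]$ and
$$\mathbb C^k=V_k\oplus\operatorname{span}\{z_i:k_i\le k\}.$$
Thus $TT^*\le aI+\sum_i(Tz_i)(Tz_i)^*$, where the last sum is positive and has trace at most $2am$. Weyl's monotonicity theorem yields
$$\sum_j(\lambda_j-a)_+\le2am,\qquad\sum_{j\le m}\lambda_j\le3am.\tag{5}$$
If $m=0$, we are done. Otherwise we must bound $m$.

Put $y_i=(TQ_{k_i}T^{-1})^*Tz_i$. Then $\|y_i\|^2\le K^2\mu_i$ and
$$\langle Tz_l,y_i\rangle=\langle WQ_{k_i}z_l,z_i\rangle.$$
For $l=i$ this equals $\mu_i$. For $l>i$, the vector $Q_{k_i}z_l$ is orthogonal to $z_1,\dots,z_i$, so it lies in $V_{k_i}$. The inner product then vanishes, because $z_i$ is an eigenvector of the compression of $W$ to $V_{k_i}\oplus\mathbb Cz_i$.

Let $Y$ and $Z$ have columns $y_i$ and $z_i$, respectively. We have shown that $Y^*TZ$ is triangular with diagonal entries $\mu_i$. The Cauchy–Binet formula, Hadamard's inequality and eigenvalue interlacing give
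$$\prod_i\mu_i^2\le\det(Y^*Y)\det(Z^*WZ)\le K^{2m}\prod_i\mu_i\cdot\lambda_1\cdots\lambda_m.$$
Hence
$$(\lambda_1\cdots\lambda_m)^{1/m}\ge a/K^2.\tag{6}$$

Suppose that exactly $\vartheta m$ of the numbers $\lambda_1,\dots,\lambda_m$ exceed $a/(eK^2)$. By (6), $\vartheta>0$. By (5), (6) and the inequality of arithmetic and geometric means,
$$\frac a{K^2}\le\Big(\frac a{eK^2}\Big)^{1-\vartheta}\Big(\frac{3a}\vartheta\Big)^\vartheta.$$
Taking logarithms and using $\log x\le\sqrt x$, we obtain
$$1\le\vartheta\log(3eK^2/\vartheta)\le\sqrt{3eK^2\vartheta}.$$
So $\vartheta\ge1/(9K^2)$, and $m\le9K^2\,\#\{j:\lambda_j\ge a/(3K^2)\}$. Now (4) follows from (5). $\square$

Let $w^*$ denote the decreasing rearrangement of $w$ on $(0,1)$. It is known that passing to $w^*$ preserves the one-dimensional $A_2$ condition, see [10]. The next theorem shows that $w^*$ satisfies $A_2$ under a strictly weaker hypothesis.

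**Theorem 11.** *Let $w$ be a weight on $\mathbb T^d$. Suppose that some enumeration of the characters is a Schauder basis of $L^2(w)$ with constant $K$. Then $w^*$ satisfies the $A_2$ condition on $(0,1)$ with constant at most $C=152K^4$. Moreover, $w$ and $1/w$ belong to $L^{1+1/C}$.*

*Conversely, if $w^*$ satisfies $A_2$ on $(0,1)$, then $w$ is equimeasurable with a weight on $\mathbb T$ for which the trigonometric system is a Schauder basis.*

*Proof.* Normalize $\int w=1$. For trigonometric polynomials $f$, the basis property gives $|\int f|\le2K\|f\|_{L^2(w)}$. Bounded almost everywhere approximation extends this to bounded measurable $f$. Taking $f=1/(w+\delta)$ and letting $\delta\to0$, we get
$$\int w^{-1}\le4K^2.\tag{7}$$
Each $P_k$ is symmetric for the unweighted pairing. By duality, the same enumeration is therefore a basis of $L^2(1/w)$ with constant $K$.

Consider the characters with frequencies in $\{1,\dots,N\}^d$, in the induced order. They are unit vectors with basis constant at most $K$. Up to a permutation, their Gram matrix is the Toeplitz matrix $T_N(w)$. We use Szegő's distribution theorem in the form
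$$N^{-d}\operatorname{tr}G(T_N(w))\longrightarrow\int G(w)\qquad\text{for every Lipschitz function }G.$$
For real trigonometric polynomial symbols this is classical and follows by computing moments [6]. For integrable symbols (cf. [16]) it follows by approximation. Indeed, the trace norm of $T_N(f)$ is at most $N^d\int|f|$. By Lidskii's theorem, the $\ell^1$ distance between the ordered spectra of two Hermitian matrices is at most the trace norm of their difference.

Apply this to $G(x)=(x-a)_+$ and to Lipschitz functions decreasing to the indicator of $[a/(3K^2),\infty)$. Proposition 10 gives
$$\int(w-a)_+\le18K^2a\,\big|\{w\ge a/(3K^2)\}\big|\qquad(a\ge1).\tag{8}$$

Let $0<t\le1/2$. By (7), $w^*(t)\ge w^*(1/2)\ge1/(8K^2)$. We may thus take $a=8K^2w^*(t)$ in (8). The set on the right then has measure at most $t$, so
$$\int_0^tw^*\le at+\int(w-a)_+\le19K^2at=Ct\,w^*(t).\tag{9}$$
This inequality does not depend on the normalization, and it applies equally to $1/w$.

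Let $I=(\alpha,\beta)\subset(0,1)$.

- If $\beta\le1/2$, then the average of $w^*$ over $I$ is at most $Cw^*(\beta)$, by monotonicity and (9). The average of $1/w^*$ is at most $1/w^*(\beta)$.
- If $\alpha\ge1/2$, the same argument applies to $1/w$.
- If $\alpha<1/2<\beta$, the two averages are at most $2\int w$ and $2\int w^{-1}$. Their product is at most $16K^2$.

This proves the $A_2$ bound.

By (9), the function $t^{-1/C}\int_0^tw^*$ is nondecreasing on $(0,1/2]$. Hence $w^*(t)=O(t^{1/C-1})$, and $w\in L^{1+1/C}$. The same holds for $1/w$.

For the converse, the weight $w^*(2|t|)$, $|t|\le1/2$, belongs to $A_2(\mathbb T)$, since even reflection preserves $A_2$. Theorem 1 applies to it. $\square$

**Corollary 12.** *Let $w$ be even and monotone on $(0,1/2)$. Then some rearrangement of the trigonometric system is a basis of $L^2(w)$ if and only if $w\in A_2$.*

*Proof.* Up to a translation, $w(t)=w^*(2|t|)$ almost everywhere. Apply Theorems 1 and 11. $\square$

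**Remark 1.**

- For $w(t)=|t|\log^2|t|$, $|t|\le1/2$, both $w$ and $1/w$ are integrable. The trigonometric system is therefore complete and uniformly minimal in $L^2(w)$. By Theorem 11, no ordering makes it a basis.
- The Zak transform maps $\{e^{2\pi inx}g(x-m)\}$ unitarily to the characters of $\mathbb T^2$ multiplied by $Zg$. If this Gabor system is a Schauder basis in any order, Theorem 11 gives $|Zg|^{\pm2}\in L^{1+\delta}$ for some $\delta>0$.

The distribution of $w$ alone does not decide whether a suitable order exists.

**Proposition 13.** *Let $0<\alpha<1$. Put $w(t)=t^{-\alpha}$ on $(0,1/2)$ and $w(t)=1$ on $(-1/2,0)$. Then $w^*$ satisfies $A_2$, but no rearrangement of the trigonometric system is a basis of $L^2(w)$.*

*Proof.* The first assertion holds because $w^*(t)$ is comparable to $t^{-\alpha}$.

Suppose that $K=K_2(\sigma,w)<\infty$. Let $Q=1_{(0,\delta)}$, where $\delta<1/4$. Testing on functions supported in $(-1/2,0)$ gives
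$$\|QP_k1_{(-1/2,0)}\|_2\le K\delta^{\alpha/2}.$$
The antiunitary map $f(t)\mapsto\overline{f(\delta-t)}$ commutes with $P_k$ and $Q$. The same bound therefore holds with $(-1/2,0)$ replaced by $(\delta,\delta+1/2)$. These two arcs cover the complement of $(0,\delta)$ up to endpoints, so
$$\|QP_k(1-Q)\|_2\le2K\delta^{\alpha/2}\qquad\text{for all }k.$$

On the other hand, $\|QP_kQ\|_2$ increases from $0$ to $1$ in steps of at most $\delta$. For some $k$, the operator $QP_kQ$ thus has an eigenvalue $\mu\in[1/2,3/4]$. Since
$$QP_k(1-Q)P_kQ=QP_kQ-(QP_kQ)^2,$$
we obtain $\|QP_k(1-Q)\|_2^2\ge\mu-\mu^2\ge3/16$. This is a contradiction for small $\delta$. $\square$

## 4. Rearranged trigonometric bases in weighted $L^p$ spaces

For $p\ne2$, boundedness of the partial sums is no longer automatic even without a weight. We use a second enumeration, adapted to the Littlewood–Paley decomposition. Put
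$$M_1=1,\qquad N_j=2^jM_j,\qquad M_{j+1}=2^{2^j}N_j,\qquad\theta=\sum_{j\ge1}\frac1{N_j}.$$
The binary expansion of $\theta$ is infinite and has unbounded gaps, so $\theta$ is irrational. Define
$$g(n)=\sum_{j\ge1}2^{-j}\,\#\{i:1\le i\le2^j,\ 2^iN_j\le|n|\},\qquad h(n)=\{n\theta\}+g(n),\tag{10}$$
where $\{x\}$ is the fractional part of $x$.

The function $g$ takes rational values, tends to infinity, and is constant on each set $\Delta_l=\{n:2^{l-1}\le|n|<2^l\}$, $l\ge1$. Consequently $h$ is injective on $\mathbb Z$ and tends to infinity. Throughout this section, $\sigma=(n_k)$ lists the integers in order of increasing $h$. For each $k$ we can write $S_k=\{n:h(n)<r\}$, where $r$ is not a value of $h$.

**Theorem 14.** *Let $\sigma$ be the enumeration defined by (10). For every $\varepsilon>0$ there is a weight $w\le1$ such that:*

1. *$(e_{n_k})$ is a Schauder basis of $L^p(w)$ for every $1<p<\infty$;*
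2. *its basis constant in $L^2(w)$ is at most $1+\varepsilon$;*
3. *$1/w\in L^q$ for all $q<\infty$, and $w$ is universal at every point of $\mathbb T$.*

*In particular, on every arc $w$ is not doubling and belongs to no Muckenhoupt class.*

The theorem follows from Proposition 7, with $F=\mathbb T$, and the next two propositions.

**Proposition 15.** *$K_p(\sigma,1)<\infty$ for $1<p<\infty$.*

*Proof.* We use two classical facts, see [17]. The first is the Littlewood–Paley inequality: for trigonometric polynomials of mean zero, $\|f\|_p$ is comparable to $\|(\sum_l|P_{\Delta_l}f|^2)^{1/2}\|_p$. The second is that the discrete Hilbert transform, with kernel $1/m$ for $m\neq0$, is bounded on $\ell^p(\mathbb Z)$. By the Marcinkiewicz–Zygmund theorem it is also bounded on $\ell^p(\mathbb Z;\ell^2)$.

Since $|\widehat f(0)|\le\|f\|_p$, it suffices to consider $f$ of mean zero. Put $f_l=P_{\Delta_l}f$. There are $\rho_l\in[0,1]$ such that
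$$S_k\cap\Delta_l=\{n\in\Delta_l:\{n\theta\}<\rho_l\},$$
and $\{n\theta\}\notin\{0,\rho_l\}$ for $n\in\Delta_l$. Let $c_l(m)$ be the Fourier coefficients of $1_{(0,\rho_l)}$:
$$c_l(0)=\rho_l,\qquad c_l(m)=\frac{1-e^{-2\pi im\rho_l}}{2\pi im}\quad(m\ne0).$$
Each of these kernels is a combination of the identity, the discrete Hilbert transform, and a conjugate of that transform by a modulation. Therefore the operator
$$(F_l)_l\longmapsto\Big(\sum_mc_l(m)F_l(\cdot+m)\Big)_l$$
has norm at most $B_p$ on $\ell^p(\mathbb Z;\ell^2)$, where $B_p$ depends only on $p$.

The same bound holds for the kernels $c_l^H(m)=(1-|m|/H)_+c_l(m)$, $H\in\mathbb N$. Indeed, the resulting operator is an average, against the Fejér kernel, of conjugates of the previous one by modulations.

Put $f_l^H(t)=\sum_mc_l^H(m)f_l(t+m\theta)$. We now transfer the estimate as in [3]. Apply it to $F_l(m)=f_l(t+m\theta)1_{\{|m|\le A+H\}}$, where $A\in\mathbb N$, and keep only the output coordinates $|m|\le A$. Integration in $t$ gives
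$$(2A+1)\Big\|\Big(\sum_l|f_l^H|^2\Big)^{1/2}\Big\|_p^p\le B_p^p(2A+2H+1)\Big\|\Big(\sum_l|f_l|^2\Big)^{1/2}\Big\|_p^p.$$
Divide by $2A+1$, let $A\to\infty$, and then let $H\to\infty$. By Fejér's theorem at points of continuity, $f_l^H\to P_kf_l$ uniformly. The Littlewood–Paley inequality now gives $\|P_kf\|_p\le C_p\|f\|_p$, independently of $k$. $\square$

**Proposition 16.** *A $(\varphi,\tau,\delta)$-block for $\sigma$ exists for all $\varphi\in\Phi$, $\tau\in\mathbb T$ and $\delta>0$.*

*Proof.* Fix $j\ge2$, and write $a=2^j$, $M=M_j$ and $N=N_j=aM$. Since $N_i$ divides $M$ for $i<j$, we have
$$M\theta\equiv\beta,\quad N\theta\equiv\gamma\pmod1,\qquad\frac1a\le\beta\le\frac2a,\quad0<\gamma\le\frac1a.\tag{11}$$
Regard $g$ as a function of $|n|$. Its jumps at points greater than $M$ occur only at multiples of $2N$, and have size at most $1/a$. Hence, for $D\ge2$,
$$|g(n)-g(n')|\le D/a\qquad\text{if }\ |n|,|n'|\ge M\ \text{ and }\ |n-n'|\le DN.\tag{12}$$

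Fix $S_k=\{h<r\}$. For $0\le c<M$, put $S^c=\{l\in\mathbb Z:c+lM\in S_k\}$. Let $m\in\mathbb Z$ and $D=|m|+2$. We claim that
$$\partial_1S^c\ \text{ and }\ \partial_{ma}S^c\ \text{ are }(11D,a/4)\text{-sparse}.\tag{13}$$

Let $l$ run through $a/4$ consecutive integers. Put $n=c+lM$ and $n'=n+s$, where $s=M$ for the first set and $s=mN$ for the second. Discard the at most four values of $l$ for which $|n|<M$ or $|n'|<M$. If any values remain, fix one of the corresponding integers $n$, call it $n_\circ$, and put $\rho=r-g(n_\circ)$.

All remaining $n$ and $n'$ lie within $DN$ of $n_\circ$. By (12), $g(n)$ and $g(n')$ differ from $g(n_\circ)$ by at most $D/a$. By (11), the distance between $n\theta$ and $n'\theta$ on $\mathbb T$ is at most $D/a$.

Suppose that $n\theta$ is at distance greater than $2D/a$ on $\mathbb T$ from both $0$ and $\rho$. Then
$$|\{n'\theta\}-\{n\theta\}|\le D/a,\qquad|\{n\theta\}-\rho|>2D/a.$$
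Both $h(n)-r$ and $h(n')-r$ differ from $\{n\theta\}-\rho$ by at most $2D/a$. They consequently have the same sign, and $1_{S_k}(n)=1_{S_k}(n')$.

Thus an undiscarded $l$ can belong to the boundary set only if $n\theta$ lies in one of two arcs of length $4D/a$. By (11), the points $n\theta$ under consideration are $1/a$-separated. Each arc contains at most $4D+1$ of them. The total count is at most $8D+6\le11D$, which proves (13).

The space $L^2(\mathbb T)$ is the orthogonal sum of the closed spans of $\{e_{c+lM}\}_{l\in\mathbb Z}$, $0\le c<M$. Let $\psi\in C^\infty(\mathbb T)$. Each summand is invariant under $P_k$ and under multiplication by $\psi(Mt)e_{mN}(t)$. The identification $e_{c+lM}\mapsto e_l$ turns these operators into $P_{S^c}$ and $\psi e_{ma}$. By (13) and Proposition 3,
$$\|[P_k,\psi(M\cdot)e_{mN}]\|_2\le22(|m|+2)\|\psi\|_*+2\omega_{a/4}(\psi).$$
For $u(t)=\psi(M_jt)\varphi(N_jt)$ we obtain
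$$\sup_k\|[P_k,u]\|_2\le\big(22\|\psi\|_*+\omega_{2^{j-2}}(\psi)\big)\sum_m(|m|+2)|\widehat\varphi(m)|.$$

First choose $\psi$ by Proposition 4 so that $|\operatorname{supp}\psi|\le\delta$ and the term containing $\|\psi\|_*$ is at most $\delta/2$. Then conditions 1 and 3 of Definition 6 hold for all large $j$.

Finally, let $x$ be a multiple of $1/M_j$ nearest to $\tau$. For large $j$, the arc $[x,x+1/N_j]$ lies in $(\tau-\delta,\tau+\delta)$, and $\psi=1$ on $[0,2^{-j}]$. Since $M_jx$ and $N_jx$ are integers,
$$u(x+y/N_j)=\psi(2^{-j}y)\varphi(y)=\varphi(y)\qquad(0\le y\le1).$$
This is condition 2. $\square$

This completes the proof of Theorem 14.

## 5. Concluding remarks

Theorem 14 shows that, for every $1<p<\infty$, the necessity part of Theorem 1 depends on the order of summation. Neither $A_\infty$, nor doubling, nor $\log w\in BMO$ can replace $A_p$ as a necessary condition, even on a subarc. For $p=2$, Theorem 11 shows that arbitrary orderings produce exactly the same distribution functions as the natural ordering.

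We have not obtained a full description of the individual weights that admit a rearranged basis. By Proposition 13, such a description must involve more than their distributions. Our proof of Theorem 11 also uses Hilbert space geometry, and we leave its $L^p$ analogue open.

**Conjecture 17.** *If some rearrangement of the trigonometric system is a Schauder basis of $L^p(w)$, $1<p<\infty$, then $w^*$ satisfies $A_p$ on $(0,1)$.*

Finally, we do not know whether a counterexample for $p\ne2$ can be continuous, as it is in Theorem 8.
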